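\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ob}{\overline\Omega}

\begin{document}

\title[Partial regularity at blocking electrodes]{Boundary partial regularity of suitable weak solutions of the Nernst-Planck-Poisson equation with blocking electrodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Nernst-Planck-Poisson equation in dimension three, with no-flux conditions for the ions and a prescribed potential on the boundary. For any number of species, with arbitrary valences and diffusivities, we construct a global suitable weak solution which is H\"older continuous up to the boundary outside a closed set of zero $1$-dimensional parabolic Hausdorff measure. For two oppositely charged species this set lies on the boundary.
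\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\mathbb R^3$ with smooth boundary and outer normal $n$. The Nernst-Planck-Poisson equation for $N\ge1$ ionic species reads
\begin{equation}\label{NP}
\begin{cases}
\partial_tc_i=D_i\dv j_i,\qquad j_i=\nabla c_i+z_ic_i\nabla\Phi,\qquad 1\le i\le N,\\
-\Delta\Phi=\rho:=\sum_iz_ic_i,
\end{cases}
\quad{\rm in}\ \Omega\times(0,\infty).
\end{equation}
Here $c_i\ge0$ are the concentrations, $\Phi$ is the electric potential, and the constants $D_i>0$ and $z_i\ne0$ are the diffusivities and valences. We impose
\begin{equation}\label{IC}
c_i=c_i^0\quad{\rm on}\ \Omega\times\{0\},
\end{equation}
\begin{equation}\label{BC}
j_i\cdot n=0,\qquad\Phi=W\quad{\rm on}\ \partial\Omega\times(0,\infty),
\end{equation}
where $W=W(x)$ is smooth. We extend $W$ harmonically to $\Omega$, so that $\Phi=W+G\rho$, with $G$ the Green operator of the Dirichlet Laplacian.

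The conditions \eqref{BC} describe blocking electrodes: the boundary is held at a given voltage and the ions cannot cross it. This problem, also called the Debye-H\"uckel system, was studied by Biler-Hebisch-Nadzieja \cite{BHN} and Biler-Dolbeault \cite{BD}. In dimension two it is globally well posed, even when coupled to a fluid, by Constantin-Ignatova \cite{CI}. In dimension three, global strong solutions were obtained near equilibrium by Ryham \cite{R} and Constantin-Ignatova-Lee \cite{CIL1}. Global regularity for large data is open.

More is known under other boundary conditions. For a Robin condition on $\Phi$, Bothe-Fischer-Pierre-Rolland \cite{BFPR} constructed global weak solutions in all dimensions, and Lee \cite{Lee} proved global regularity for two species in dimension three. Constantin-Ignatova-Lee \cite{CIL2} obtained the two-species result under Dirichlet conditions on the $c_i$.

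The natural substitute for global regularity is the partial regularity theory of Scheffer \cite{Sche} and Caffarelli-Kohn-Nirenberg \cite{CKN} for the Navier-Stokes equation, which was simplified by Lin \cite{Lin} and carried to the boundary by Seregin \cite{Ser}. The closest result for ions is due to Gong-Wang-Zhang \cite{GWZ}. They proved interior partial regularity for two species coupled to the Navier-Stokes equation, with $\partial_n\Phi=0$. In that setting the concentrations obey a priori $L^p$-bounds (see also Schmuck \cite{Sch}). Such bounds are not known under \eqref{BC}. To our knowledge, partial regularity at an electrode has been open even for a single species. We prove it here for all $N$, $D_i$ and $z_i$.

To explain the difficulty, put
\[
S=\sum_ic_i,\quad a_i=2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\,\nabla\Phi,\quad g=\sum_i|a_i|^2,\quad J=\sum_i|j_i|.
\]
Then $j_i=\sqrt{c_i}\,a_i$ and $J\le\sqrt{Sg}$. The free energy
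\[
\mathcal E(c)=\int_\Omega\Big(\sum_i(c_i\log c_i-c_i+1)+\rho W+\frac12|\nabla G\rho|^2\Big)dx
\]
is dissipated at the rate $\sum_iD_i\int_\Omega|a_i|^2$, and
\[
\int_\Omega g=\int_\Omega\Big(4\sum_i|\nabla\sqrt{c_i}|^2+\sum_iz_i^2c_i|\nabla\Phi|^2+2\rho^2\Big)+2\int_{\partial\Omega}\rho\,\partial_n\Phi .
\]
If $\partial_n\Phi=0$, this bounds $\sqrt{c_i}$ in $L^2_tH^1_x$, the analogue of the Leray class. At an electrode the boundary term can cancel all the others. Indeed, the Gouy-Chapman layer $c=2(x_3+\epsilon)^{-2}$, $\Phi=2\log(1+x_3/\epsilon)$, with $z=1$, has $g\equiv0$ for every $\epsilon>0$. Thus the interpolation inequalities on which \cite{CKN} rests are not available at $\partial\Omega$.

We call $c=(c_1,\dots,c_N)$ \emph{admissible} if $c_i\ge0$ and $\sqrt{c_i}\in H^1(\Omega)$ for all $i$. In that case $c_i\in W^{1,3/2}(\Omega)\subset L^3(\Omega)$, $\Phi\in W^{2,3}(\Omega)$ and $a_i\in L^2(\Omega)$.

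\begin{definition}
A weak solution of \eqref{NP}--\eqref{BC} is a weakly continuous map $c:[0,\infty)\to L^1(\Omega)^N$ with $c(0)=c^0$, such that $c(t)$ is admissible for a.e.\ $t$, $g\in L^1(\Omega\times(0,\infty))$, and
\begin{equation}\label{weak}
\int_\Omega c_i(t)\psi-\int_\Omega c_i(s)\psi=-D_i\int_s^t\!\!\int_\Omega j_i\cdot\nabla\psi
\end{equation}
for all $\psi\in C^1(\Ob)$ and $0\le s<t$.
\end{definition}

Given a center $(x_0,t_0)\in\Ob\times(0,\infty)$, which we usually suppress, let
\[
B_r=\{x\in\Ob:|x-x_0|<r\},\quad I_r=\{t>0:|t-t_0|<r^2\},\quad Q_r=B_r\times I_r,
\]
and define the scale invariant quantities
\[
M(r)=\sup_{t\in I_r}\frac1r\int_{B_r}S(t),\qquad Y(r)=\sum_{k\ge0}2^{-k}M(2^kr),\qquad E(r)=\frac1r\int_{Q_r}g .
\]

\begin{definition}
A weak solution is suitable if there are a finite Radon measure $\nu\ge g\,dxdt$ on $\Ob\times[0,\infty)$ and constants $r_0,C>0$ such that $K(r)=r^{-1}\nu(Q_r)$ obeys the local energy inequality
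\begin{equation}\label{LEI}
K(r/8)\le C\Big[M(r)^{\frac25}\big(M(r)+K(r)\big)^{\frac35}+M(r)K(r)\Big]
\end{equation}
at every center, whenever $r\le r_0$, $r^2<t_0$ and $Y(r)\le1$.
\end{definition}

A point of $\Ob\times(0,\infty)$ is \emph{regular} if $c$ is H\"older continuous in a relative neighborhood of it. The remaining points form the relatively closed \emph{singular set} $\Sigma$. We write $\mathcal P^1$ for the $1$-dimensional Hausdorff measure of the metric $\max\{|x-y|,|t-s|^{1/2}\}$. Our main result is the following.

\begin{theorem}\label{main}
Let $0\le c_i^0\in L^{6/5}(\Omega)$, $c_i^0\not\equiv0$. Then \eqref{NP}--\eqref{BC} has a suitable weak solution with these properties.
\begin{enumerate}
\item[(i)] For all $t>0$,
\[
\mathcal E(c(t))+\sum_iD_i\int_0^t\!\!\int_\Omega|a_i|^2\le\mathcal E(c^0),
\]
and $\Phi\in L^2(0,T;L^\infty(\Omega))$ for all $T<\infty$.
\item[(ii)] The singular set $\Sigma\subset\Ob\times(0,\infty)$, boundary points included, satisfies $\mathcal P^1(\Sigma)=0$.
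\item[(iii)] $\Sigma\subset\Ob\times(0,T_0]$ for some $T_0<\infty$.
\item[(iv)] If $N=2$ and $z_1z_2<0$, then $\Sigma\subset\partial\Omega\times(0,\infty)$.
\end{enumerate}
\end{theorem}

We do not decide whether $\Sigma$ is empty, and we do not treat the coupling to a fluid. The proof has three main steps.
\begin{enumerate}
\item The sum $\sum_ij_i$ is, up to a lower order term, the divergence of the osmotic and Maxwell stresses. We test it with a radial field of Morawetz type, reflected across $\partial\Omega$ as in Gr\"uter-Jost \cite{GJ}. This bounds the Newtonian potential of $S$, and hence $\|\Phi\|_{L^\infty}$, by $\|J\|_{L^1}$ plus lower order terms. The bound is linear in $J$, so its square is integrable in time.
\item As in the planar argument of \cite{CI}, a bound on $\Phi$ lets us work with $c_ie^{z_i\Phi}$. We obtain \eqref{LEI}, and show that $c_i$ solves the heat equation with Neumann condition up to a quadratic error. Together these give $\epsilon$-regularity at one scale.
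\item A Hardy-type estimate bounds the field energy \emph{linearly} by the mass and the dissipation. This allows us to deduce small mass from small dissipation.
\end{enumerate}

Section 2 contains the estimates at a fixed time, and Section 3 the construction of the solution. Sections 4 and 5 give the two $\epsilon$-regularity theorems, and the proof of Theorem \ref{main} is finished in Section 5.

\section{Estimates at a fixed time}

Unless stated otherwise, constants depend only on $\Omega,W,N,D_i,z_i$. Let $\delta(x)={\rm dist}(x,\partial\Omega)$. We use the following standard facts. The Green function satisfies (see \cite{GW})
\begin{equation}\label{green}
|G(x,y)|+|x-y||\nabla_xG(x,y)|+|x-y|^2|\nabla_y\nabla_xG(x,y)|\le\frac C{|x-y|}.
\end{equation}
The inequalities of Hardy and Sobolev give
\begin{equation}\label{hardy}
\begin{aligned}
\|f/\delta\|_2+\|f\|_6&\le C\|\nabla f\|_2&&{\rm for}\ f\in H^1_0(\Omega),\\
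\|f\|_6&\le C(\|\nabla f\|_2+\|f\|_2)&&{\rm for}\ f\in H^1(\Omega).
\end{aligned}
\end{equation}
The Neumann heat kernel satisfies, for $0<s\le1$ (see \cite{EI,CK}),
\begin{equation}\label{heat}
\begin{split}
p_s(x,y)+s^{\frac12}|\nabla_xp_s(x,y)|+s|\Delta_xp_s(x,y)|&\le Cs^{-\frac32}e^{-|x-y|^2/(Cs)},\\
p_s(x,y)&\ge C^{-1}s^{-\frac32}e^{-C|x-y|^2/s}.
\end{split}
\end{equation}

Fix $r_0\le1$ so small that $3r_0^2\max_iD_i\le1$ and that, for $r\le r_0$, any two points of $B_{r/2}$ can be joined in $B_{3r/4}$ by a curve of length at most $Cr$. To \emph{rescale to $r=1$} means to replace $(c,\Phi)$ by $(r^2c,\Phi)(x_0+rx,t_0+r^2t)$. This preserves \eqref{NP} and the quantities $M,Y,E,K$. For $r\le r_0$, the estimates \eqref{green}--\eqref{heat} hold in the rescaled domain with the same constants (\eqref{heat} for $s\le r^{-2}$), and the rescaled datum satisfies $|\nabla W|\le Cr$.

\begin{lemma}\label{field}
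For each $y\in\Omega$ there is a vector field $X_y$, smooth on $\Ob\setminus\{y\}$ and tangent to $\partial\Omega$, such that $|X_y|\le C$, $|\nabla X_y|\le C|x-y|^{-1}$, and
\begin{equation}\label{Xy}
\dv X_y\ge\frac2{|x-y|}-C,\qquad\frac12|\xi|^2\dv X_y-\xi\cdot(\nabla X_y)\xi\ge-C|\xi|^2\quad(\xi\in\mathbb R^3).
\end{equation}
\end{lemma}

\begin{proof}
The field $e_q(x)=(x-q)/|x-q|$ satisfies
\[
\dv e_q=\frac2{|x-q|},\qquad\frac12|\xi|^2\dv e_q-\xi\cdot(\nabla e_q)\xi=\frac{(\xi\cdot e_q)^2}{|x-q|}\ge0 .
\]
It suffices to construct $X_y$ within a fixed distance from $y$, since a cut-off then changes only the constants. If $y$ is at least a fixed distance from $\partial\Omega$, we take $e_y$.

Otherwise, let $\kappa$ be a boundary chart defined on part of the upper half space, with $\kappa(q)=y$ and with uniform $C^2$-bounds on $\kappa$ and $\kappa^{-1}$. Factor $D\kappa(q)=OT$, where $O$ is orthogonal and $T$ is upper triangular with positive diagonal. Since $T$ preserves the half space, we may replace $\kappa$ by $\kappa\circ T^{-1}$ and assume $D\kappa(q)=O$.

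Let $q^*$ be the mirror image of $q$. The field $\hat X=e_q+e_{q^*}$ is tangent to the boundary plane, and $|\nabla\hat X(w)|\le C|w-q|^{-1}$ in the half space. Define $X_y(\kappa(w))=D\kappa(w)\hat X(w)$. Because $|D\kappa(w)-O|\le C|w-q|$, we have
\[
\big|\nabla X_y(\kappa(w))-O\,\nabla\hat X(w)\,O^{T}\big|+\Big|\frac1{|\kappa(w)-y|}-\frac1{|w-q|}\Big|\le C.
\]
Now \eqref{Xy} follows from the identities for $e_q$ and $e_{q^*}$.
\end{proof}

\begin{lemma}\label{morawetz}
Let $c$ be admissible, $y\in\Omega$, and let $\zeta$ be smooth with $0\le\zeta\le1$ and $|\nabla\zeta|\le C$. Then
\begin{equation}\label{mor}
\int_\Omega\frac{\zeta(x)S(x)}{|x-y|}\,dx\le C\int_{\Omega\cap\,{\rm supp}\,\zeta}\big(J+S+|\nabla G\rho|^2\big).
\end{equation}
The same holds in the rescaled domains.
\end{lemma}

\begin{proof}
Put $X=\zeta X_y$ and $v=G\rho$. Then $\sum_ij_i=\nabla S-\Delta v\,\nabla v+\rho\nabla W$. Integration by parts gives
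\[
-\int_\Omega\sum_ij_i\cdot X=\int_\Omega S\dv X+\int_\Omega\Big(\frac12|\nabla v|^2\dv X-\nabla v\cdot(\nabla X)\nabla v\Big)-\int_\Omega\rho\nabla W\cdot X .
\]
This is legitimate because $S\in W^{1,3/2}$, $v\in W^{2,3}$, and $X\in L^\infty\cap W^{1,p}$ for $p<3$. The boundary integrands are multiples of $X\cdot n$ and of $X\cdot\nabla v$. Both vanish, since $X$ is tangent and $v=0$ on $\partial\Omega$. Hence \eqref{mor} follows from \eqref{Xy}. Rescaling replaces the constant $C$ in \eqref{Xy} by $Cr$.
\end{proof}

\begin{corollary}\label{global}
If $c$ is admissible and $\mathcal E(c)\le L$, then $\|\Phi\|_\infty\le C_L(1+\|g\|_1^{1/2})$. If also $\|g\|_1\le L$, then $\|\sqrt{c_i}\|_{H^1}\le C_L$.
\end{corollary}

\begin{proof}
The energy controls $\|S\|_1$ and $\|\nabla G\rho\|_2$. So the first claim follows from \eqref{green} and \eqref{mor} with $\zeta=1$. Next, $h_i=c_ie^{z_i\Phi}$ satisfies $2\nabla\sqrt{h_i}=e^{z_i\Phi/2}a_i$. Thus $\sqrt{h_i}$ is bounded in $H^1$, and therefore $c_i$ and $\nabla\Phi$ are bounded in $L^3$. It remains to use $2\nabla\sqrt{c_i}=a_i-z_i\sqrt{c_i}\nabla\Phi$.
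\end{proof}

\begin{lemma}\label{weighted}
If $c$ is admissible and $\omega\ge0$ is Lipschitz with $\omega=0$ on $\partial\Omega$, then
\[
\int_\Omega\omega^2\Big(4\sum_i|\nabla\sqrt{c_i}|^2+\frac12\sum_iz_i^2c_i|\nabla\Phi|^2+2\rho^2\Big)\le\int_\Omega\omega^2g+8\int_\Omega S|\nabla\omega|^2 .
\]
\end{lemma}

\begin{proof}
Expand $g$. Its cross term gives
\[
2\int\omega^2\nabla\rho\cdot\nabla\Phi=2\int\omega^2\rho^2-4\int\omega\rho\,\nabla\omega\cdot\nabla\Phi.
\]
Apply $\rho^2\le S\sum_iz_i^2c_i$ and Young's inequality to the last integral.
\end{proof}

For the rest of this section we rescale a ball $B_r$, $r\le r_0$, to $B_1$. Fix smooth functions $\chi,\varphi$ with values in $[0,1]$, such that $\chi=1$ for $|x|\le\frac78$, ${\rm supp}\,\chi\subset\{|x|<\frac{15}{16}\}$, $\varphi=1$ for $|x|\le\frac14$, and ${\rm supp}\,\varphi\subset\{|x|<\frac38\}$. For admissible $c$, write
\[
\Phi=\Psi+H+W,\qquad\Psi=G(\chi\rho),\qquad H=G((1-\chi)\rho),
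\]
and set
\[
m=\int_{B_1}S,\qquad d=\int_{B_{15/16}}g,\qquad\beta=r+\sup_{B_{3/4}}|\nabla H|,
\]
\[
U=\sup_{y\in B_{1/2}}\int_{B_1}\frac{S(x)}{|x-y|}\,dx,\qquad V=\operatorname*{osc}_{B_{1/2}}\Phi .
\]
When $c=c(t)$ with $t\in I_1$, a dyadic decomposition and \eqref{green} give
\begin{equation}\label{beta}
m+\beta\le C\big(r+Y(1)\big).
\end{equation}

\begin{lemma}\label{local}
We always have
\begin{equation}\label{Ularge}
U\le C(m+\beta^2+d).
\end{equation}
If $m+\beta\le L$, then
\begin{equation}\label{Usmall}
U+V\le C_L\big(m+\beta+\sqrt{md}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=\|\nabla\Psi\|_2$. Apply \eqref{mor} with $\zeta=1$ on $B_{5/8}$ and $\zeta$ supported in $B_{3/4}$. This gives
\begin{equation}\label{U0}
U\le C\big(m+\beta^2+\Lambda^2+\sqrt{md}\big),
\end{equation}
where boundary points $y$ are included by Fatou's lemma. Also $V\le C(U+\beta)$ by \eqref{green}.

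It remains to estimate $\Lambda^2=\int\chi\rho\Psi$. For $0<s\le1$ put $\omega_s=\min\{\delta,s\}\chi$. By Lemma \ref{weighted},
\[
\|\omega_s\rho\|_2^2\le C(m+s^2d).
\]
Taking $s=1$ and using \eqref{hardy}, we find
\[
\Lambda^2\le\|\omega_1\rho\|_2\big(\|\Psi/\delta\|_2+\|\Psi\|_{L^2(B_1)}\big)\le C\sqrt{m+d}\,\Lambda .
\]
Together with \eqref{U0}, this proves \eqref{Ularge}.

For \eqref{Usmall} we may assume $m,\Lambda>0$. Split the integral $\int\chi\rho\Psi$ at the level $|\Psi|=\ell:=\Lambda s^{-1/2}$. Since $\int_{\{|\Psi|>\ell\}}\Psi^2\le\ell^{-4}\|\Psi\|_6^6\le Cs^2\Lambda^2$, we get
\[
\Lambda^2\le Cm\ell+\|\omega_s\rho\|_2\big(\|\Psi/\delta\|_2+s^{-1}\|\Psi\|_{L^2(\{|\Psi|>\ell\})}\big)\le C\Lambda\big(ms^{-\frac12}+\sqrt{m+s^2d}\big).
\]
The choice $s^3=m^2/(m^2+d)$ yields
\[
\Lambda^2\le C\big(m+m^2+m(md)^{\frac13}\big)\le C_L\big(m+\sqrt{md}\big).
\]
Inserting this into \eqref{U0} proves \eqref{Usmall}.
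\end{proof}

We localize the energy by cutting off the charge rather than the field, so that no time derivative of $\Phi$ will appear. For $\mu>0$ let
\[
F(c)=\int_\Omega\varphi^2\sum_i\Big(c_i\log\frac{c_i}\mu-c_i+\mu\Big)+\frac12\int_\Omega\varphi\rho\,G(\varphi\rho).
\]
This functional is convex and nonnegative. Its variation in $c_i$ is $F_i=\varphi^2\log(c_i/\mu)+z_i\varphi G(\varphi\rho)$.

\begin{lemma}\label{locenergy}
Suppose that $c_i\in C^1(\Ob)$ are positive, $m\le\mu$ and $\mu+\beta\le L$. Put $\mathcal R=\mu^{\frac25}(\mu+d)^{\frac35}+\mu d$. Then
\[
F(c)\le C_L\mathcal R,\qquad\sum_iD_i\int_\Omega j_i\cdot\nabla F_i\ge\Big(\min_iD_i\Big)\int_\Omega\varphi^2g-C_L\mathcal R .
\]
\end{lemma}

\begin{proof}
We have $\nabla F_i=\varphi^2j_i/c_i+2\varphi\log(c_i/\mu)\nabla\varphi+z_i\Gamma$, where
\begin{align*}
\Gamma&=\nabla\big(\varphi G(\varphi\rho)\big)-\varphi^2\nabla\Phi\\
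&=G(\varphi\rho)\nabla\varphi+\varphi\int_\Omega\nabla_xG(x,y)\big(\varphi(y)-\varphi(x)\big)(\chi\rho)(y)\,dy-\varphi^2\nabla(H+W).
\end{align*}
Thus $\Gamma$ is supported in $B_{3/8}$, and $|\Gamma|\le C(U+\beta)$ by \eqref{green}. Let
\[
\ell=1+\sqrt{\mu d}+\log(1+d/\mu).
\]
By \eqref{Usmall}, $U+V+\beta\le C_L\ell$.

Apply Sobolev's inequality to a cut-off of $(c_ie^{z_i(\Phi-\Phi(0))})^{1/2}$. This gives
\[
\|c_i\|_{L^3(B_{3/8})}\le Ce^{CV}(\mu+d).
\]
The function $\log^2(e+s)$ is positive and concave for $s\ge0$, and $c_i\,dx/\mu$ has mass at most one on $B_{3/8}$. Jensen's inequality, together with $c_i\log^2(c_i/\mu)\le C\mu$ on $\{c_i<\mu\}$, therefore gives
\[
\int_{B_{3/8}}c_i\log^2\frac{c_i}\mu\le C\mu+\mu\log^2\Big(e+\mu^{-2}\int_{B_{3/8}}c_i^2\Big)\le C_L\mu\ell^2 .
\]
Consequently $F(c)\le C_L\mu\ell$, and
\[
\int_{B_{3/8}}|j_i|\Big(\Big|\log\frac{c_i}\mu\Big|+|\Gamma|\Big)\le C_L\sqrt{\mu d}\,\ell .
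\]
Finally, $(1+\sqrt s)(1+\log(1+s))\le C(1+s)^{3/5}$ with $s=d/\mu$ shows that $(\mu+\sqrt{\mu d})\ell\le C_L\mathcal R$.
\end{proof}

\section{Existence of suitable weak solutions}

We use the implicit Euler scheme. It leaves the relation between $c$, $\Phi$ and $j_i$ unchanged, so every estimate of Section 2 applies at each step.

\begin{lemma}\label{step}
Let $\tau>0$ and $0\le\bar c_i\in L^\infty(\Omega)$, $\bar c_i\not\equiv0$. There are positive functions $c_i\in\bigcap_{p<\infty}W^{2,p}(\Omega)$ such that, with $\Phi=W+G\rho$,
\begin{equation}\label{euler}
c_i-\bar c_i=\tau D_i\dv j_i\ \ {\rm in}\ \Omega,\qquad j_i\cdot n=0\ \ {\rm on}\ \partial\Omega .
\end{equation}
They satisfy $\int c_i=\int\bar c_i$ and
\begin{equation}\label{disc-energy}
\mathcal E(c)+\tau\sum_iD_i\int_\Omega|a_i|^2\le\mathcal E(\bar c).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in C(\Ob)$, put $\Phi=W+v$. Let $h_i\in H^1(\Omega)$ solve
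\[
e^{-z_i\Phi}h_i-\tau D_i\dv(e^{-z_i\Phi}\nabla h_i)=\bar c_i,\qquad\partial_nh_i=0.
\]
By the weak maximum principle, $0\le h_i\le\|\bar c_ie^{z_i\Phi}\|_\infty$. The map $\mathcal Tv=G(\sum_iz_ie^{-z_i\Phi}h_i)$ is continuous and compact on $C(\Ob)$.

Suppose $v=\lambda\mathcal Tv$ with $0<\lambda\le1$. Then $v$, and hence $h_i$, lie in every $W^{2,p}$. The strong maximum principle and Hopf's lemma give $h_i>0$ on $\Ob$. The functions $c_i=\lambda e^{-z_i\Phi}h_i$ solve \eqref{euler} with data $\lambda\bar c_i$. Testing with $\log c_i+z_i\Phi$ and using the convexity of $\mathcal E$, we obtain \eqref{disc-energy} with $\mathcal E(\lambda\bar c)$ on the right.

By Corollary \ref{global}, $\|v\|_\infty$ is bounded independently of $\lambda$. The Leray-Schauder theorem now gives a fixed point of $\mathcal T$. Conservation of mass follows by integrating \eqref{euler}.
\end{proof}

Start from $c_i^\tau(0)=\min\{c_i^0,1/\tau\}$ and apply Lemma \ref{step} repeatedly. Let $c^\tau(t)$ be the $k$-th iterate for $(k-1)\tau<t\le k\tau$. Since $c^0\in L^{6/5}$, we have $\mathcal E(c^\tau(0))\to\mathcal E(c^0)$.

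\begin{theorem}\label{exist}
Along a sequence $\tau\to0$, $c^\tau$ converges to a suitable weak solution satisfying Theorem \ref{main} (i).
\end{theorem}

\begin{proof}
\emph{Step 1: Compactness.} In this step the constants also depend on $c^0$. By \eqref{disc-energy}, $\mathcal E(c^\tau(t))$ and $\int_0^\infty\!\int_\Omega g^\tau$ are bounded. In particular the functions $c^\tau(t)$ are uniformly integrable. For $\psi\in C^1(\Ob)$, \eqref{euler} gives
\[
\Big|\int_\Omega\big(c_i^\tau(t)-c_i^\tau(s)\big)\psi\Big|\le C\|\nabla\psi\|_\infty(|t-s|+\tau)^{\frac12}.
\]
By the Arzel\`a-Ascoli argument, there are a subsequence and a weakly continuous $c$ such that
\begin{equation}\label{conv}
\int_\Omega c^\tau_i(t)\psi\to\int_\Omega c_i(t)\psi\quad\text{locally uniformly in }t\ge0,\ \text{for all }\psi\in L^\infty(\Omega).
\end{equation}

Lemma \ref{weighted} with $\omega=\delta$ bounds $\nabla\sqrt{c_i^\tau}$ and $\sqrt{c_i^\tau}\nabla\Phi^\tau$ in $L^2(0,T;L^2_{\rm loc}(\Omega))$. Thus $\nabla c_i^\tau$ is bounded in $L^2(0,T;L^1_{\rm loc}(\Omega))$. By \eqref{conv}, the spatial mollifications of $c_i^\tau$ converge boundedly. Hence $c^\tau\to c$ in $L^1(0,T;L^1_{\rm loc}(\Omega))$, and in $L^1(\Omega\times(0,T))$ by uniform integrability.

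It follows that $\sqrt{c_i^\tau}\to\sqrt{c_i}$ in $L^2$ and $\nabla\Phi^\tau\to\nabla\Phi$ in $L^1$. After passing to a further subsequence, both converge a.e. Therefore $a_i^\tau\rightharpoonup a_i$ in $L^2$ and $j_i^\tau\rightharpoonup j_i$ in $L^1$, which proves \eqref{weak}. We may also assume that $g^\tau dxdt$ converges weakly to a finite measure $\nu$. By lower semicontinuity, $\nu\ge g\,dxdt$ and the energy inequality holds.

By Fatou's lemma, $\liminf_\tau\|g^\tau(t)\|_1<\infty$ for a.e.\ $t$. For such $t$, Corollary \ref{global} and \eqref{conv} show that $c(t)$ is admissible. Applied to $c(t)$ itself, the same corollary gives $\Phi\in L^2(0,T;L^\infty)$.

\emph{Step 2: The local energy inequality.} Let $r\le r_0$, $r^2<t_0$ and $Y(r)\le1$, and rescale to $r=1$. We keep writing $\tau$ for the rescaled step. By \eqref{conv} and the bound on the total mass, $M^\tau(1)\to M(1)$ and $Y^\tau(1)\to Y(1)$. So for small $\tau$, \eqref{beta} allows us to apply Lemma \ref{locenergy} at all $|t|<1$, with $\mu=M^\tau(1)$ and a fixed $L$. Convexity of $F$ and \eqref{euler} give
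\[
F(c^\tau(t))-F(c^\tau(t-\tau))+\tau\Big(\min_iD_i\Big)\int_\Omega\varphi^2g^\tau(t)\le C\tau\mathcal R^\tau(t).
\]
Choose $t_*\in(-\frac12,-\frac14)$ with $F(c^\tau(t_*))\le C\int_{-1/2}^{-1/4}\mathcal R^\tau dt$, and sum over the subsequent steps. Since $F\ge0$, H\"older's inequality yields
\[
\int_{Q_{1/8}}g^\tau\le C\int_{-1/2}^{1/2}\mathcal R^\tau dt\le C\big[\mu^{\frac25}(\mu+k_\tau)^{\frac35}+\mu k_\tau\big],\qquad k_\tau=\int_{Q_{15/16}}g^\tau .
\]
We have $\limsup k_\tau\le\nu(Q_1)$ and $\nu(Q_{1/8})\le\liminf\int_{Q_{1/8}}g^\tau$. This proves \eqref{LEI}.
\end{proof}

The next result is a local form of the two-species $L^2$-estimate of \cite{Sch,GWZ}.

\begin{proposition}\label{two}
If $N=2$ and $z_1>0>z_2$, then $c\in L^\infty(t_1,T;L^2_{\rm loc}(\Omega))$ for all $0<t_1<T<\infty$.
\end{proposition}

\begin{proof}
Put $u_i=|z_i|c^\tau_i$, so that $\rho^\tau=u_1-u_2$. Let $\phi=\psi^3$ with $\psi\in C_0^\infty(\Omega)$, $0\le\psi\le1$. Test \eqref{euler} with $\phi^2u_i/D_i$ and sum over $i$. The drift terms contribute
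\begin{align*}
&-\frac12\int\phi^2(u_1+u_2)(\rho^\tau)^2-\int\phi\rho^\tau(u_1+u_2)\nabla\Phi^\tau\cdot\nabla\phi\\
&\qquad\le\frac12\int(u_1+u_2)|\nabla\Phi^\tau|^2|\nabla\phi|^2 .
\end{align*}
The right side is bounded in $L^1(0,T)$ by Lemma \ref{weighted}. The diffusion terms contribute
\[
\sum_i|z_i|^{-1}\int\big(u_i^2|\nabla\phi|^2-|\nabla(\phi u_i)|^2\big).
\]
This is bounded above, because
\[
\int u_i^2|\nabla\phi|^2\le C\int u_i^{\frac45}(\phi u_i)^{\frac65}\le C\|u_i\|_1^{\frac45}\|\nabla(\phi u_i)\|_2^{\frac65}.
\]
Thus the increase of $\sum_i(D_i|z_i|)^{-1}\int\phi^2u_i^2$ over any subinterval of $(0,T)$ is bounded independently of $\tau$. By Step 1 above, $c^\tau$ is bounded in $L^1(0,T;L^3_{\rm loc})$. So this quantity is bounded at some time in $(t_1/2,t_1)$, and therefore on $(t_1,T)$. Now let $\tau\to0$.
\end{proof}

\section{The $\epsilon$-regularity, part I}

In this section and the next, $c$ is a suitable weak solution, and all radii at which we rescale or use \eqref{LEI} satisfy $r\le r_0$ and $r^2<t_0$.

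Let $p(x,s)$ be smooth, with $\partial_sp=-D_i\Delta p$ and $\partial_np=0$, and let $\phi=\phi(x)$ be a smooth cut-off. By approximation, \eqref{weak} extends to the test function $\phi p$. An integration by parts then gives
\begin{equation}\label{duhamel}
\Big[\int_\Omega\phi c_ip\Big]_{s=s_0}^{s=t}=-D_i\int_{s_0}^t\!\!\int_\Omega\Big(p\,j_i\cdot\nabla\phi-c_i\nabla\phi\cdot\nabla p+\phi\,(j_i-\nabla c_i)\cdot\nabla p\Big).
\end{equation}

\begin{lemma}\label{mass}
If $Y(r)\le1$ and $0<\theta\le\frac18$, then
\[
M(\theta r)\le\big[C\theta^2+C_\theta(r+Y(r))\big]\big(M(r)+E(r)\big).
\]
\end{lemma}

\begin{proof}
Rescale to $r=1$, write $M,Y,E$ for the values at this scale, and fix $|t|<\theta^2$. Use \eqref{duhamel} with $\phi=\varphi$, $s_0=-\frac12$ and $p(x,s)=p_{D_i(t-s+\theta^2)}(x,0)$. By \eqref{heat},
\[
p(\cdot,t)\ge C^{-1}\theta^{-3}\ \ {\rm on}\ B_\theta,\qquad p(\cdot,s_0)\le C,\qquad p+|\nabla p|\le C\ \ {\rm on\ supp}\,\nabla\varphi .
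\]
The initial term and the first two terms on the right are therefore at most $C(M+E)$.

We claim that, at a.e.\ time,
\begin{equation}\label{quad}
\Big|\int_\Omega\varphi\,(j_i-\nabla c_i)\cdot\nabla p\Big|\le C_\theta V\big(m+\sqrt{md}\big).
\end{equation}
If $V\ge1$, it suffices to write the integral as $\int\varphi j_i\cdot\nabla p+\int c_i\dv(\varphi\nabla p)$. If $V<1$, let $h=c_ie^{z_i(\Phi-\Phi(0))}$. Then $\nabla h=e^{z_i(\Phi-\Phi(0))}j_i$, so that
\[
|j_i-\nabla h|\le CV|j_i|,\qquad|h-c_i|\le CVc_i\qquad{\rm on}\ B_{1/2}.
\]
The integral equals
\[
\int\varphi\,(j_i-\nabla h)\cdot\nabla p-\int(h-c_i)\dv(\varphi\nabla p),
\]
and \eqref{quad} follows in this case too.

By \eqref{Usmall} and \eqref{beta}, the right side of \eqref{quad} is at most $C_\theta(r+Y)(M+d)$, where $r$ is the original radius. Integrating in time, we obtain
\[
\theta^{-3}\int_{B_\theta}c_i(t)\le\big[C+C_\theta(r+Y)\big](M+E).
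\]
This proves the lemma.
\end{proof}

Set
\[
A(r)=M(r)+K(r),\qquad Z(r)=r+Y(r)+K(r).
\]
Note that $E\le K$ and $A\le Z$. Since $Y(r/2)=M(r/2)+\frac12Y(r)$, we also have $Z(r/2)\le3Z(r)$.

\begin{lemma}\label{decay}
There are $\epsilon>0$ and a dyadic $\lambda\in(0,1)$ such that $Z(r)\le\epsilon$ implies $A(\lambda r)\le\lambda^{5/4}A(r)$.
\end{lemma}

\begin{proof}
Let $\theta\le\frac18$ be dyadic and $\lambda=8^{-3}\theta$. If $\epsilon$ is small in terms of $\theta$, then $Z(s)\le1$ for all $s=2^{-k}r\ge\lambda r$, and Lemma \ref{mass} gives
\[
M(8^{-k}\theta r)\le C\theta^2A(r),\qquad k=0,1,2 .
\]
When $Z(s)\le1$, \eqref{LEI} implies
\[
A(s/8)\le CM(s)^{\frac25}A(s)^{\frac35}.
\]
Start from $A(\theta r)\le\theta^{-1}A(r)$ and apply this three times. Each application changes the exponent $e$ of $\theta$ to $\frac45+\frac35e$, giving successively $\frac15$, $\frac{23}{25}$ and $\frac{169}{125}$. Hence $A(\lambda r)\le C\theta^{169/125}A(r)$. As $\frac{169}{125}>\frac54$, it remains to fix $\theta$ small.
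\end{proof}

\begin{corollary}\label{morrey}
There is $\epsilon'\in(0,\epsilon]$ such that $Z(r)\le\epsilon'$ implies $M(s)\le C(s/r)^{5/4}$ for all $0<s\le r$.
\end{corollary}

\begin{proof}
Suppose that $A(\lambda^kr)\le\lambda^{5k/4}\epsilon'$ for $0\le k\le l$. Then $A(s)\le C\epsilon'(s/r)^{5/4}$ for $\lambda^lr\le s\le r$. Summing over dyadic scales gives $Y(\lambda^lr)\le C\epsilon'$, with $C$ independent of $l$. So $Z(\lambda^lr)\le\epsilon$ if $\epsilon'$ is small, and Lemma \ref{decay} gives the bound for $k=l+1$.
\end{proof}

\begin{theorem}\label{eps1}
There is $\epsilon_0>0$ such that, if $Z(r)\le\epsilon_0$ at $(x_0,t_0)$ for one radius $r$, then $(x_0,t_0)$ is regular.
\end{theorem}

\begin{proof}
For $(x,t)\in Q_{r/2}$ and $s\ge r/2$, we have $Q_s(x,t)\subset Q_{2s}(x_0,t_0)$. Hence $Z(r/2)\le2\epsilon_0$ at the center $(x,t)$. Take $\epsilon_0=\epsilon'/2$. In the rest of the proof, constants may depend on $r$ and on the solution.

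Corollary \ref{morrey} and the conservation of mass give
\begin{equation}\label{mor94}
\int_{B_s(x)}S(t)\le Cs^{\frac94}\qquad\text{for all }(x,t)\in Q_{r/2},\ s>0 .
\end{equation}
By \eqref{green}, it follows that $|\nabla\Phi|\le C$ in $Q_{r/2}$.

Let $(x,t)\in Q_{r/8}$. Use \eqref{duhamel} with $\phi=\varphi((\cdot-x_0)/r)$, $s_0=t_0-r^2/5$ and $p=p_{D_i(t-s)+\eta}(\cdot,x)$, where $\eta>0$ is small. The initial term and the terms containing $\nabla\phi$ are bounded. Since $j_i-\nabla c_i=z_ic_i\nabla\Phi$, \eqref{heat} and \eqref{mor94} bound the last term by
\[
C\int_{s_0}^t(t-s)^{-2+\frac98}\,ds\le C.
\]
Letting $\eta\to0$, we see that $c_i$ is bounded in $Q_{r/8}$.

Now $j_i=\sqrt{c_i}\,a_i$ and $\nabla c_i=j_i-z_ic_i\nabla\Phi$ belong to $L^2(Q_{r/8})$. So $c_i$ is a bounded energy solution of $\partial_tc_i-D_i\Delta c_i=\dv f$, with $f$ bounded and with the natural boundary condition. Such solutions are H\"older continuous up to the boundary \cite{LSU}.
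\end{proof}

\section{The $\epsilon$-regularity, part II}

We now show that the smallness of either the dissipation or the mass is enough.

\begin{theorem}\label{eps2}
There is $\epsilon_1>0$ such that $(x_0,t_0)\in\Ob\times(0,\infty)$ is regular whenever
\[
\limsup_{r\to0}E(r)<\epsilon_1\qquad\text{or}\qquad\limsup_{r\to0}M(r)<\epsilon_1 .
\]
\end{theorem}

The main step is the next lemma, in which $M$ is not assumed to be small or even bounded.

\begin{lemma}\label{large}
If $E(R)\le\epsilon\le1$ for all $R\le r_1$, then $\limsup_{r\to0}M(r)\le C\epsilon$.
\end{lemma}

\begin{proof}
We may assume $r_1\le r_0$ and $r_1^2<t_0$. Let $r\le r_1$. We write $C_1$ for constants that also depend on $r_1$ and on the total mass.

\emph{Step 1: The far field.} We claim that the quantity $\beta$ of the ball $B_r$ satisfies, for all $t\in I_r$,
\begin{equation}\label{far}
\beta^2\le C\big(Y(r)+\epsilon\big)+C_1r^2 .
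\end{equation}
Unlike the square of \eqref{beta}, this bound is linear in $Y$.

We work in the original variables. Let $\chi_R=\chi((\cdot-x_0)/R)$ and fix $x\in B_{3r/4}$. Then $\nabla H(x,t)=\sum_{k\ge1}b_k(t)$, where, with $R=2^kr$,
\[
b_k(t)=\int_\Omega f_k\,\rho(t),\qquad f_k(y)=(\chi_R-\chi_{R/2})(y)\,\nabla_xG(x,y).
\]
On the support of $f_k$ we have $|x-y|\ge R/16$. Thus $|f_k|\le CR^{-2}$ and $|\nabla f_k|\le CR^{-3}$ by \eqref{green}. The terms with $2R>r_1$ therefore add up to at most $C_1$.

Suppose $2R\le r_1$. Since $f_k=0$ on $\partial\Omega$, we have $|f_k|\le CR^{-3}\omega$, where $\omega=\min\{\delta,R\}\chi_{2R}$. Choose $t_*\in I_R$ such that $c(t_*)$ is admissible and $\int_{B_{2R}}g(t_*)\le2\epsilon/R$. By Lemma \ref{weighted},
\[
R|b_k(t_*)|\le CR^{-\frac12}\|\omega\rho(t_*)\|_2\le C\sqrt{M(2R)+\epsilon}.
\]
For any other $t\in I_R$, \eqref{weak} gives
\[
R|b_k(t)-b_k(t_*)|\le CR^{-2}\int_{Q_R}J\le C\sqrt{M(R)\epsilon}\le C\sqrt{M(2R)}.
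\]
Altogether,
\[
\beta\le C_1r+C\sum_{k\ge1}2^{-k}\sqrt{M(2^{k+1}r)+\epsilon},
\]
and \eqref{far} follows from the Cauchy-Schwarz inequality.

\emph{Step 2: Decay of $Y$.} Choose $t_*\in I_r$ at which $c$ is admissible and the rescaled dissipation satisfies $d\le\epsilon$. By \eqref{Ularge} and \eqref{far},
\[
\sum_{k\ge0}\frac1{2^{-k}r}\int_{B_{2^{-k}r}}S(t_*)\le2\int_{B_r}\frac{S(x,t_*)}{|x-x_0|}\,dx\le C\big(Y(r)+\epsilon\big)+C_1r^2 .
\]
For $s=2^{-k}r$ with $k\ge1$, use in \eqref{weak} a cut-off that equals $1$ on $B_s$ and is supported in $B_{2s}$. This gives
\[
M(s)\le\frac1s\int_{B_{2s}}S(t_*)+C4^k\sqrt{M(r)\epsilon}.
\]
Sum over $1\le k\le l$ and apply Young's inequality. We obtain
\[
\sum_{k=1}^lY(2^{-k}r)\le Y(r)+2\sum_{k=1}^lM(2^{-k}r)\le CY(r)+C16^l\epsilon+C_1r^2,
\]
with $C$ independent of $l$. Fix $l\ge2C$. Then some $r'\in[2^{-l}r,r/2]$ satisfies
\[
Y(r')\le\frac12Y(r)+C\epsilon+C_1r^2 .
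\]
Iteration produces a sequence of radii tending to zero along which $\limsup Y\le C\epsilon$. Consecutive radii have ratio at most $2^l$, and $M\le Y$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eps2}]
By Lemma \ref{large}, either hypothesis gives $\limsup_{r\to0}M(r)\le C\epsilon_1$. The total mass is finite, so $\limsup_{r\to0}Y(r)\le C\epsilon_1$ as well. If $\epsilon_1$ is small, then \eqref{LEI} and Young's inequality give, for all small $r$,
\[
K(r/8)\le\Big(\frac14+CM(r)\Big)K(r)+CM(r)\le\frac12K(r)+C\epsilon_1 .
\]
Hence $\limsup_{r\to0}K(r)\le C\epsilon_1$. For small $\epsilon_1$ we therefore have $Z(r)\le\epsilon_0$ at some radius, and Theorem \ref{eps1} applies.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Let $c$ be the solution given by Theorem \ref{exist}. It satisfies (i).

To prove (ii), let $\mathcal O\supset\Sigma$ be relatively open and let $\eta>0$. By Theorem \ref{eps2}, each point of $\Sigma$ is the center of a cylinder $Q_r\subset\mathcal O$ with $r<\eta$ and $\int_{Q_r}g\ge\epsilon_1r/2$. Vitali's lemma selects disjoint cylinders, of radii $r_k$, whose fivefold enlargements cover $\Sigma$. They satisfy $\sum_kr_k\le2\epsilon_1^{-1}\int_{\mathcal O}g$. Letting $\eta\to0$, we get
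\[
\mathcal P^1(\Sigma)\le C\epsilon_1^{-1}\int_{\mathcal O}g .
\]
In particular $\Sigma$ has Lebesgue measure zero. Since $g$ is integrable, the right side can be made arbitrarily small. Thus $\mathcal P^1(\Sigma)=0$.

To prove (iii), let $\gamma=\nu(\Ob\times(t_0-1,\infty))$, which tends to zero as $t_0\to\infty$. Here constants may depend on $c^0$. Once $\gamma\le1$, Corollary \ref{global} provides $t_*\in(t_0-1,t_0)$ with $\|S(t_*)\|_3\le C$. By \eqref{weak} and H\"older's inequality,
\[
M(s)\le Cs+Cs^{-2}\sqrt\gamma\quad{\rm for}\ s\le1,\qquad M(s)\le C/s\quad{\rm for}\ s>1,
\]
uniformly in $x_0\in\Ob$. Therefore
\[
Z(r)\le Cr\log(2/r)+Cr^{-2}\sqrt\gamma .
\]
Fix $r$ small, and then take $t_0$ large. By Theorem \ref{eps1}, every such point $(x_0,t_0)$ is regular.

Finally, in the setting of (iv), Proposition \ref{two} shows that $M(r)=O(r^{1/2})$ at every center with $x_0\in\Omega$. By Theorem \ref{eps2}, all these points are regular.
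\end{proof}

\end{document}
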